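\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tol}{\mathrm{tol}}

\title{Numerical Instability of Randomly Pivoted Cholesky}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomly pivoted Cholesky is a leading method for choosing the columns of a Nystr\"om approximation. It is nearly optimal in exact arithmetic, and it has been expected to be numerically stable. We prove that it is not, and we determine its worst-case loss of accuracy. If the nonzero eigenvalues of an $n\times n$ matrix lie within a factor $\kappa$, the squared norm of the resulting interpolation matrix can reach $\kappa^{(1-o(1))\ln n}$ with probability tending to one. The exponent is sharp. With unit roundoff $u$, the accuracy that can be guaranteed is $u^{(1+o(1))/\ln n}$, up to polynomial factors in $n$, so only a fraction $1/\ln n$ of the digits survives. A suitable stopping tolerance attains this accuracy on every input. If the tolerance is much smaller, the error can exceed the norm of the matrix with high probability, under ordinary rounding to nearest. Truncating or shifting the core matrix does not repair the selected columns, and no other monotone choice of sampling weights makes the selection reliable.
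\end{abstract}

\section{Introduction}\label{sec:intro}
The Nystr\"om method approximates a symmetric positive semidefinite (SPSD) matrix $A\in\mathbb R^{n\times n}$ from the columns in an index set $J$:
\[
A\approx A_N:=CW^{-1}C^T,\qquad C=A(:,J),\quad W=A(J,J).
\]
It is a standard tool for large kernel matrices. Its accuracy depends on $J$, and one of the most successful ways to choose $J$ is randomly pivoted Cholesky (RPCholesky) \cite{CETW}, shown in Algorithm~\ref{alg:rpc}. Each index is drawn with probability proportional to the diagonal of the current residual.

\begin{algorithm}[h]
\caption{RPCholesky}\label{alg:rpc}
\begin{algorithmic}[1]
\Require SPSD matrix $A\in\mathbb R^{n\times n}$, maximum rank $r\le n$, tolerance $\tol\ge0$
\Ensure $F$ such that $A\approx FF^T$
\State $d\gets\diag(A)$, $F\gets$ the empty $n\times0$ matrix
\While{$F$ has fewer than $r$ columns and $\sum_id_i>\tol$}
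\State Draw $s$ with probability $d_s/\sum_id_i$
\State $g\gets A(:,s)-F\,F(s,:)^T$; stop if $g_s\le0$ (breakdown)
\State $\lambda\gets\sqrt{g_s}$, \ $f\gets g/\lambda$, \ $F\gets[F,f]$
\State $d_i\gets\max\{d_i-f_i^2,0\}$ for all $i$
\EndWhile
\end{algorithmic}
\end{algorithm}

The core matrix $W$ is usually ill conditioned, so the effect of rounding errors is a concern. Bucci, Nakatsukasa and Park \cite{BNP} analyzed the case where $J$ has locally maximum volume and the eigenvalues of $W$ below a threshold $\epsilon$ are discarded. They stated the belief that this method is stable for any good choice of $J$, and they named RPCholesky as a case where they expect such a guarantee \cite[\S1.2 and \S2]{BNP}. The expectation is natural. The classical obstruction for greedy pivoting is Kahan's matrix, which relies on a precise pivot order that random sampling disrupts.

The following example shows that the expectation fails. Divide $60\,000$ indices into six equal layers, numbered $\ell=0,\dots,5$. For $i$ in layer $\ell$, put $a_i=8^{-\ell}$, $\mu_i=200^{-\ell}$ and $b_i=\sqrt{a_i\mu_i}$, and let
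\begin{equation}\label{eq:layered}
A=\diag(a)-\frac{bb^T}{\sum_i\mu_i}.
\end{equation}
This matrix is SPSD and has norm one. In exact arithmetic RPCholesky ends with $A_N=A$, so its columns are as good as columns can be. Yet with probability at least $0.99$, the Nystr\"om approximation from these columns has error at least $10^{-5}$ once the core is truncated or shifted at the level of double precision. We prove this in Section~\ref{sec:example}.

The numbers $a_i$ control the order of the pivots, and the numbers $\mu_i$ control the conditioning. Suppose that the layers have $w$ indices each and that $a_i$ drops by a factor $\rho$ between layers. When one layer is used up, the next still has about $w^{1-1/\rho}$ unselected members. We will see that $\mu_i$ may drop by almost this factor without disturbing the order. For $\rho$ close to one, a total drop of $\kappa$ in $a_i$ therefore permits a drop of about $\kappa^{\ln w}$ in $\mu_i$.

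\subsection{Existing results}
Higham \cite{Hig90} showed that the backward error of Cholesky factorization of a semidefinite matrix is governed by the squared norm of the interpolation matrix $CW^{-1}$. Under greedy pivoting this quantity can be of order $4^r$, as Kahan's example \cite{Kahan} shows. For locally maximum-volume indices it is at most $1+r(n-r)$, which is the basis of \cite{BNP}. An alternative to truncation is to shift the matrix once the sketch has been chosen \cite{TYUC}. Carson and Dau\v{z}ickait\.e \cite{CD} analyzed this approach and obtained bounds that involve a condition number.

The theory of RPCholesky concerns exact arithmetic. Following the original analysis \cite{CETW}, Epperly \cite{Epp} proved that $O(r/\varepsilon+r\sqrt{\log r})$ steps bring the expected trace error within a factor $1+\varepsilon$ of the best rank-$r$ error. He also obtained spectral-norm bounds, and we use one of his lemmas. Divan and Gilles \cite{DG} give convergence rates under spectral decay, and Colbrook and Stepaniants \cite{CS} study the worst expected error after exactly $r$ steps. We know of no earlier rounding error analysis of Algorithm~\ref{alg:rpc}.

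The closest negative result is due to Shah and Urschel \cite{SU}. They show that Gaussian elimination with randomized partial pivoting can have growth $e^{\Omega(n/\log n)}$ with high probability. The idea of steering a random pivot rule along a graded sequence was suggested by their work. Their rule has a fixed column order, whereas RPCholesky may pivot anywhere. Moreover, growth matters for low-rank approximation only if it occurs while the residual is well above the level of rounding. We therefore need to relate the growth to the size of the residual.

\subsection{Contributions}
We determine the worst-case behavior of RPCholesky in finite precision.
\begin{enumerate}
\item \emph{Growth.} While the residual decreases by a factor $\kappa$ in $r$ steps, the squared norm of the interpolation matrix is at most $nr\delta^{-2}\kappa^{\ln(r/\delta)}$ with probability $1-2\delta$ (Theorem~\ref{thm:upper}). Matrices of the form \eqref{eq:layered} attain the exponent, including its leading constant (Theorem~\ref{thm:lower}).
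\item \emph{Failure of truncation and shifting.} On these matrices, truncating or shifting the core at level $\epsilon$ gives an error of about $\epsilon^{1/\ln n}$, although $A_N=A$. This disproves the expectation in \cite{BNP}. A polynomial stability bound also fails for every other monotone sampling weight (Theorem~\ref{thm:weights}).
\item \emph{A floating-point guarantee.} Algorithm~\ref{alg:rpc}, with a suitable tolerance, matches its exact-arithmetic error up to an additive term $\mathrm{poly}(n/\delta)\,u^{1/(1+\ln(r/\delta))}\norm A_2$ (Theorem~\ref{thm:guarantee}).
\item \emph{Instability.} There are exactly representable SPSD matrices on which, with high probability, no iterate has relative error below $n^{-7}u^{(1+o(1))/\ln n}$, and the error eventually exceeds $\norm A_2$ (Theorem~\ref{thm:unstable}). This is a statement about actual rounding to nearest. The errors are not chosen by an adversary.
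\end{enumerate}

\subsection{Notation}
We write $\norm\cdot_2$, $\norm\cdot_F$ and $\norm\cdot_*$ for the spectral, Frobenius and trace norms, and $\preceq$ for the semidefinite order. Submatrices are written as in MATLAB, and $e_i$ is the $i$th coordinate vector. An index is \emph{live} if it has not been chosen as a pivot.

\section{Overview of RPCholesky and its growth factor}\label{sec:overview}
For an index set $J$ with nonsingular core $W$, let $S=I(:,J)$ and define
\[
X=CW^{-1},\qquad \chi=\norm X_2,\qquad T=I-SX^T,\qquad R=A-A_N=AT .
\]
We call $\chi$ the \emph{growth factor}. It equals $1/\sigma_{\min}(S^TQ)$, where $Q$ is an orthonormal basis for the range of $C$, so it is the quantity controlled in \cite[Lemma 3.1]{BNP}. Since $X(J,:)=I$ and $\norm T_F^2=|J^c|+\norm{X(J^c,:)}_F^2$, we have
\begin{equation}\label{eq:chiT}
1\le\chi^2\le\max\{1,\norm T_F^2\}.
\end{equation}

Suppose that we add an index $s$ with $R_{ss}>0$, and mark the new quantities with primes. The formula for the inverse of a bordered matrix gives the first identity below, and multiplication by $A$ gives the others:
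\begin{equation}\label{eq:update}
S'W'^{-1}S'^T=SW^{-1}S^T+\frac{Te_se_s^TT^T}{R_{ss}},\qquad
T'=T-\frac{Te_se_s^TR}{R_{ss}},\qquad
R'=R-\frac{Re_se_s^TR}{R_{ss}} .
\end{equation}
In exact arithmetic, Algorithm~\ref{alg:rpc} has $FF^T=A_N$ and $d=\diag(R)$. A subscript $j$, as in $R_j$, $T_j$ and $\chi_j$, refers to the state after $j$ exact steps with $\tol=0$. Once the residual vanishes it is kept at zero.

It is convenient to run the algorithm in continuous time, with each index $s$ becoming the next pivot at rate $R_{ss}$. This does not change the distribution of the pivot sequence. We write $R(t)$ and $T(t)$ for the state at time $t$, $N(t)$ for the number of pivots so far, and $\sigma_j$ for the time of the $j$th pivot.

\section{Analysis of RPCholesky in exact arithmetic}

\subsection{An upper bound on the growth factor}
We need three lemmas. Lemma~\ref{lem:convex} is a one-step inequality of Epperly. Lemma~\ref{lem:time} uses it to show that the residual decays like $1/t$ at all times. Lemma~\ref{lem:rate} shows that the norm of the residual bounds the rate at which $T$ grows. Sums over $s$ are restricted to $R_{ss}>0$; the other columns of $R$ vanish.

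\begin{lemma}[{\cite[Lemma 4.2]{Epp}}]\label{lem:convex}
Let $f:[0,\infty)\to[0,\infty)$ be convex with $f(0)=0$, and let $R^{(s)}$ be the residual obtained from $R$ by pivoting on $s$. Then
\[
\sum_sR_{ss}\bigl(\tr f(R^{(s)})-\tr f(R)\bigr)\le-\tr\bigl(Rf(R)\bigr).
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projector onto the complement of $R^{1/2}e_s$. Then $R^{(s)}=R^{1/2}\Pi R^{1/2}$ has the same eigenvalues as $\Pi R\Pi$. Jensen's inequality in an eigenbasis of $\Pi R\Pi$ gives
\[
\tr f(R^{(s)})\le\tr(\Pi f(R))=\tr f(R)-(Rf(R))_{ss}/R_{ss}.
\]
Multiply by $R_{ss}$ and sum.
\end{proof}

\begin{lemma}\label{lem:time}
Let $\delta\in(0,1)$. With probability at least $1-\delta$, we have $t\norm{R(t)}_2\le\ln(r/\delta)$ for all $t<\sigma_r$.
\end{lemma}
\begin{proof}
Consider
\[
\Phi(t)=\tr\bigl(e^{tR(t)}-I\bigr)+r-N(t),
\]
stopped at $\sigma_r$. It is nonnegative and $\Phi(0)=r$. Between pivots its derivative is $\tr(Re^{tR})$. By Lemma~\ref{lem:convex} with $f(x)=e^{tx}-1$, the pivots contribute a drift of at most
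\[
-\tr\bigl(R(e^{tR}-I)\bigr)-\tr R=-\tr(Re^{tR}).
\]
The underlying chain has finitely many states, so Dynkin's formula shows that $\Phi$ is a supermartingale. By the maximal inequality for nonnegative supermartingales, $\sup_t\Phi(t)\le r/\delta$ with probability at least $1-\delta$. For $t<\sigma_r$ we have $r-N(t)\ge1$, and hence $e^{t\norm{R(t)}_2}\le\Phi(t)$.
\end{proof}

\begin{lemma}\label{lem:rate}
With probability at least $1-\delta$, for all $t\ge0$,
\[
\norm{T(t)}_F^2\le\frac n\delta\exp\Bigl(\int_0^t\norm{R(t')}_2\,dt'\Bigr).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:update}, the drift of $\norm T_F^2$ is
\[
-2\tr(RT^TT)+\sum_s\norm{Te_s}_2^2\,\frac{(R^2)_{ss}}{R_{ss}} .
\]
The first term is nonpositive. The second is at most $\norm R_2\norm T_F^2$, because $R^2\preceq\norm R_2R$. Thus $\norm{T(t)}_F^2\exp(-\int_0^t\norm R_2)$ is a nonnegative supermartingale with initial value $n$, and the maximal inequality applies.
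\end{proof}

\begin{theorem}[Growth of RPCholesky]\label{thm:upper}
Let $A\in\mathbb R^{n\times n}$ be SPSD, $1\le r\le n$ and $\delta\in(0,1/2)$. With probability at least $1-2\delta$, every $j\in\{1,\dots,r\}$ with $R_{j-1}\ne0$ satisfies
\[
\max\{\chi_j^2,\norm{T_j}_F^2\}\le\frac{nr}{\delta^2}\left(\frac{\norm A_2}{\norm{R_{j-1}}_2}\right)^{\ln(r/\delta)} .
\]
\end{theorem}
\begin{proof}
Put $\Lambda=\ln(r/\delta)$ and assume that the conclusions of Lemmas~\ref{lem:time} and \ref{lem:rate} hold. Letting $t\uparrow\sigma_j$ in Lemma~\ref{lem:time} gives $\sigma_j\le\Lambda/\norm{R_{j-1}}_2$. Therefore
\[
\int_0^{\sigma_j}\norm{R(t)}_2\,dt
\le\int_0^{\Lambda/\norm{R_{j-1}}_2}\min\{\norm A_2,\Lambda/t\}\,dt
=\Lambda+\Lambda\ln\frac{\norm A_2}{\norm{R_{j-1}}_2}.
\]
Now apply Lemma~\ref{lem:rate} at $t=\sigma_j$, and use \eqref{eq:chiT}.
\end{proof}

Since $\norm{R_{j-1}}_2\ge\lambda_j(A)$, the ratio in the theorem is at most $\lambda_1(A)/\lambda_j(A)$.

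\subsection{Matrices that attain the bound}
Fix integers $L\ge1$ and $w\ge3$ and real numbers $\rho,\gamma>1$. Divide $(L+1)w$ indices into layers $0,\dots,L$ of size $w$. For $i$ in layer $\ell$, set
\[
a_i=a_{[\ell]}=\rho^{-\ell},\qquad\mu_i=\mu_{[\ell]}=\gamma^{-\ell},\qquad b_i=\sqrt{a_i\mu_i}.
\]
We call the resulting matrix \eqref{eq:layered} a \emph{layered matrix}. We write $D=\diag(a)$, $\mu(U)=\sum_{i\in U}\mu_i$ and $\bar\mu=\sum_i\mu_i$, and we put
\[
\kappa=\rho^L,\qquad\epsilon_0=\frac1{w\gamma^L}.
\]

Lemma~\ref{lem:structure} computes the residuals of this matrix. Lemma~\ref{lem:bad} describes what goes wrong if the last live index lies in layer $L$. Lemmas~\ref{lem:clocks} and \ref{lem:parameters} provide the estimates which show that this is the likely outcome.

\begin{lemma}\label{lem:structure}
A layered matrix is SPSD, has norm one, and has a one-dimensional null space spanned by $v=D^{-1}b$. Its nonzero eigenvalues lie in $[1/\kappa,1]$. If the set $U$ of live indices is nonempty, then
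\[
R(U,U)=D(U,U)-\frac{b_Ub_U^T}{\mu(U)},\qquad\text{so}\qquad R_{ii}=a_i\Bigl(1-\frac{\mu_i}{\mu(U)}\Bigr)\quad(i\in U).
\]
\end{lemma}
\begin{proof}
We have $A=D^{1/2}\Pi D^{1/2}$, where $\Pi$ projects onto the complement of the vector $(\sqrt{\mu_i})_i$. Hence the nonzero eigenvalues are those of the compression of $D$ to a hyperplane, and $Av=0$. Any vector that is supported in layer $0$ and orthogonal to $b$ is an eigenvector with eigenvalue one. The formula for $R$ follows by induction from \eqref{eq:update} and the identity
\[
\frac1{\mu(U)}+\frac{\mu_s}{\mu(U)\,\mu(U\setminus\{s\})}=\frac1{\mu(U\setminus\{s\})}.\qedhere
\]
\end{proof}

Thus RPCholesky continues until exactly one live index remains, and it then has $A_N=A$.

\begin{lemma}\label{lem:bad}
Let $A$ be a layered matrix, and let $J$ contain all indices except one index $z$ in layer $L$. Then $\chi^2\ge1/(\kappa\epsilon_0)$ and $\lambda_{\min}(W)<\epsilon_0$. Moreover, the following hold for every $\epsilon\ge\epsilon_0$.
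\begin{enumerate}
\item[(a)] Every approximation of rank less than $|J|$ has spectral-norm error at least $1/\kappa$. This includes the Nystr\"om approximation in which the eigenvalues of $W$ below $\epsilon$ are discarded.
\item[(b)] Let $\hat A$ be the Nystr\"om approximation of $A+\epsilon I$ with index set $J$, or any symmetric matrix below it in the semidefinite order. Then $\norm{A-\hat A}_2\ge1/(3\kappa)$.
\item[(c)] Let $C'$ and $W'$ arise from $C$ and $W$ by adding $\epsilon a_i$ to the entry $A_{ii}$ for each $i\in J$. These are relative changes of at most $3\epsilon/2$, and $\norm{A-C'W'^{-1}C'^T}_2\ge1/(3\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
From $Av=0$ we get $X(z,:)=-v_J^T/v_z$ and $v_J^TWv_J=v_z^2A_{zz}<\mu_z$. Here $v_z^2=\kappa\gamma^{-L}$, and $\norm{v_J}_2^2\ge w$ because $v_i=1$ in layer $0$. This proves the bounds on $\chi$ and $\lambda_{\min}(W)$. Part (a) follows from the Eckart--Young theorem, since $A$ has $|J|$ eigenvalues that are at least $1/\kappa$.

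We have $\bar\mu\ge w\ge3\mu_i$, so $A_{ii}\ge2a_i/3$ for every $i$. This bounds the relative changes in (c). Since $W'=(1+\epsilon)D(J,J)-b_Jb_J^T/\bar\mu$ and $A(J,z)=-b_zb_J/\bar\mu$, the Sherman--Morrison formula gives
\[
A(z,J)\,W'^{-1}A(J,z)=A_{zz}\,\frac{\mu_z}{\mu_z+\epsilon\bar\mu}\le\frac{A_{zz}}2 .
\]
The last step uses $\epsilon\bar\mu\ge\epsilon_0w=\mu_z$. The $(z,z)$ entry of the error in (c) is therefore at least $A_{zz}/2\ge1/(3\kappa)$. The same bound holds in (b), because $W+\epsilon I\succeq W'$.
\end{proof}

Part (b) covers the shifted method of \cite{TYUC}. Parts (a) and (c) cover the Cholesky-based method of \cite[Algorithm 1.2]{BNP} with slightly inexact entries: given $C'$ and $W'$, that method either lowers the rank or returns $C'W'^{-1}C'^T$. More generally, $A$ and $C'W'^{-1}C'^T$ are SPSD matrices whose columns in $J$ agree to relative accuracy $3\epsilon/2$, and both equal their own Nystr\"om approximations. No implementation that knows only these columns, to that accuracy, can have error below $1/(6\kappa)$ for both.

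To follow the pivot order, we use a construction that applies to any sampling weights. Suppose that the weight of an index in layer $\ell$ never exceeds $q_\ell$. Give each such index an independent Poisson process of rate $q_\ell$, called its \emph{clock}, and give each point an independent uniform mark in $[0,1]$. At a point of its clock, an index becomes the next pivot if the mark is at most its current weight divided by $q_\ell$. By Poisson thinning, each pivot is drawn with probability proportional to the current weights.

Choose $\tau>0$, an integer $m\ge1$, and numbers $p_\ell>0$ with $q_{\ell+1}\le p_\ell\le q_\ell$ for $0\le\ell<L$. The times $t_\ell=\tau/p_\ell$ are nondecreasing. We call the clocks \emph{regular} if, for every $\ell<L$,
\begin{enumerate}
\item[(C1)] each index in layer $\ell$ has a point in $[0,t_\ell]$ with mark at most $p_\ell/q_\ell$;
\item[(C2)] at least $m$ indices in layer $\ell+1$ have no point in $[0,t_\ell]$.
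\end{enumerate}

\begin{lemma}\label{lem:clocks}
Suppose that $m\le M\le w\exp(-\tau q_{\ell+1}/p_\ell)$ for all $\ell<L$. Then the clocks fail to be regular with probability at most
\[
Lwe^{-\tau}+L\exp\bigl(-(M-m)^2/(2M)\bigr).
\]
Suppose in addition that pivots of a layered matrix are sampled with weights $\varphi(R_{ii})$, where $\varphi$ is nondecreasing, $\varphi(0)=0$, and
\[
p_\ell\le\varphi\bigl(a_{[\ell]}m/(m+\gamma)\bigr),\qquad\varphi(a_{[\ell]})\le q_\ell .
\]
If the clocks are regular, the last live index lies in layer $L$.
\end{lemma}
\begin{proof}
A given index violates (C1) with probability $e^{-\tau}$. The count in (C2) is binomial with mean at least $M$, so Chernoff's inequality gives the second term.

Now assume regularity and let $\ell<L$. Throughout $[0,t_\ell]$, at least $m$ indices in layer $\ell+1$ are live. A live index $i$ in layer $\ell$ thus has $\mu(U)\ge\mu_i(1+m/\gamma)$. By Lemma~\ref{lem:structure}, $R_{ii}\ge a_{[\ell]}m/(m+\gamma)$, so its weight is at least $p_\ell$. By (C1), it is selected by time $t_\ell$. Hence only indices in layer $L$ are live at time $t_{L-1}$.
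\end{proof}

\begin{lemma}\label{lem:parameters}
Fix $\alpha\in(0,1)$, and put $x=\alpha/32$ and $\beta=x^2$. Let $n$ be sufficiently large in terms of $\alpha$, let $e^x\le\rho\le e^{2x}$ and $1\le L\le n^\beta/x$, and set
\[
w=\Bigl\lfloor\frac{n-2}{L+1}\Bigr\rfloor,\qquad\gamma=\rho^{(1-8x)\ln n},\qquad\tau=(1+2\beta)\ln n .
\]
Suppose that $q_{\ell+1}\le q_\ell/\rho$ and $p_\ell=(1-\beta)q_\ell$. There is an integer $m\ge n^\beta\gamma/4$ for which the clocks are regular with probability at least $1-2n^{-2\beta}$.
\end{lemma}
\begin{proof}
We have $(1-\beta)\rho\ge1$, so $q_{\ell+1}\le p_\ell$. Also $w\ge n^{1-2\beta}$ and $\tau q_{\ell+1}/p_\ell\le(1/\rho+4\beta)\ln n$. Since $x\le\ln\rho\le2x$, we have $1-1/\rho\ge(1-x)\ln\rho$ and $6\beta\le6x\ln\rho$. Consequently
\[
w\exp(-\tau q_{\ell+1}/p_\ell)\ge n^{1-1/\rho-6\beta}\ge n^{(1-7x)\ln\rho}=:M .
\]
This number satisfies $M\ge n^\beta\gamma$. Take $m=\lfloor M/2\rfloor$. By Lemma~\ref{lem:clocks}, the failure probability is at most $n^{-2\beta}+Le^{-M/8}\le2n^{-2\beta}$.
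\end{proof}

\noindent These lemmas show that the exponent in Theorem~\ref{thm:upper} cannot be improved.

\begin{theorem}[Sharpness of the growth bound]\label{thm:lower}
For every $\alpha\in(0,1)$ there are $\beta>0$ and $n_0$ with the following property. If $n\ge n_0$ and $2\le\kappa\le\exp(n^\beta)$, there is an SPSD matrix $A\in\mathbb R^{n\times n}$ with $\norm A_2=1$ and nonzero eigenvalues in $[1/\kappa,1]$ such that, with probability at least $1-n^{-\beta}$, RPCholesky ends with
\[
A_N=A,\qquad\chi^2\ge\kappa^{(1-\alpha)\ln n},\qquad\lambda_{\min}(W)<\kappa^{-(1-\alpha)\ln n}.
\]
On the same event, truncating or shifting the core at any level $\epsilon\ge\kappa^{-(1-\alpha)\ln n}$ gives an error of at least $1/(3\kappa)$.
\end{theorem}
\begin{proof}
Use the parameters of Lemma~\ref{lem:parameters} with $L=\lfloor(\ln\kappa)/x\rfloor$, $\rho=\kappa^{1/L}$ and $q_\ell=a_{[\ell]}$. Border the layered matrix with zeros to reach order $n$. For large $n$ we have $m/(m+\gamma)\ge1-\beta$, so Lemma~\ref{lem:clocks} applies with $\varphi(a)=a$. Thus Lemma~\ref{lem:bad} applies with probability at least $1-n^{-\beta}$. Finally,
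\[
1/(\kappa\epsilon_0)\ge\gamma^L/\kappa=\kappa^{(1-8x)\ln n-1}\ge\kappa^{(1-\alpha)\ln n}.\qedhere
\]
\end{proof}

For fixed $\kappa$, the two theorems place the worst-case value of $\chi^2$ between $n^{(1-o(1))\ln\kappa}$ and $O(n^{2+\ln\kappa})$. Further bordering with zeros shows that the exponent $\ln r$ in Theorem~\ref{thm:upper} is also sharp when $r\ll n$. Randomly pivoted QR on a matrix $G$ selects the same columns, in distribution, as RPCholesky on $G^TG$ \cite{CETW}. Both theorems therefore apply to it, and it is not rank revealing with polynomial constants.

\subsection{Other sampling weights}
Uniform weights and powers of the residual diagonal have also been proposed \cite{CETW,Ste}. No rule of this kind removes the problem.

\begin{theorem}\label{thm:weights}
Let $\varphi$ be nondecreasing, with $\varphi(0)=0$ and $\varphi(a)>0$ for $a>0$. Draw pivots with probabilities proportional to $\varphi(R_{ii})$ until the residual vanishes. For every $k\ge1$ there are $c>0$ and SPSD matrices $A$ of orders $n\to\infty$ such that, with probability tending to one, truncating the core at $\epsilon=n^{-k}\norm A_2$ gives an error of at least $c\norm A_2$.
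\end{theorem}
\begin{proof}
It suffices to find matrices whose nonzero eigenvalues lie within a constant factor and for which $\lambda_{\min}(W)<n^{-k}\norm A_2$ with probability tending to one. Truncation then lowers the rank below that of $A$.

Suppose first that there is $K\ge1$ with $\varphi(a/K)\le\varphi(a)/4$ for all $a>0$. Take a layered matrix with $\rho=2K$, a fixed $L>2k$, and $\gamma=m=\lceil\sqrt w\,\rceil$. Put $q_\ell=\varphi(a_{[\ell]})$ and $p_\ell=\varphi(a_{[\ell]}/2)$, so that $q_{\ell+1}\le p_\ell/4$. Lemma~\ref{lem:clocks} applies with $\tau=\frac32\ln w$ and $M=w^{5/8}$, and its failure probability tends to zero as $w\to\infty$. Lemma~\ref{lem:bad} gives $\lambda_{\min}(W)<w^{-1-L/2}$, which is below $n^{-k}$ for large $w$. The ratio $\kappa=(2K)^L$ is constant.

Otherwise, for every $K\ge1$ there is $a>0$ with $\varphi(a/K)>\varphi(a)/4$. Let $n=w+1$ and $\xi=n^{-k}/(4w)$, and choose such an $a$ for $K=2w/\xi^2$. Let $A$ be $a/w$ times the Gram matrix of the planar vectors $(1,i\xi)$, $1\le i\le w$, and $(0,\sqrt w)$. Gershgorin's theorem, applied to the sum of their outer products, shows that the two nonzero eigenvalues of $A$ lie in $[3a/4,3a/2]$. Also $\norm A_2\ge a$.

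Initially, and after a first pivot $i\le w$, each live index among the first $w$ has residual at least $(a/w)\xi^2/2=a/K$. The last index has residual at most $a$. Hence both pivots are among the first $w$ indices with probability at least $1-8/(w-1)$. In that case $\lambda_{\min}(W)\le(a/w)(w\xi)^2<n^{-k}\norm A_2$.
\end{proof}

\section{Numerical stability of RPCholesky}\label{sec:fp}
We now run Algorithm~\ref{alg:rpc} in binary floating-point arithmetic with rounding to nearest and unit roundoff $u$, barring overflow and underflow. The entries of $A$ are floating-point numbers. Sums may be evaluated in any order. The draws and the stopping test are taken to be exact, given the computed vector $d$. From now on $F$ and $d$ denote computed quantities, $n\ge2$, and
\[
\omega=5n^2u .
\]
Both the upper and the lower bound use the following fact.

\begin{lemma}\label{lem:diag}
The computed $d_i$ is nonincreasing, lies in $[0,A_{ii}]$, and after $j$ steps satisfies
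\[
\bigl|d_i-\max\{A_{ii}-\norm{F(i,:)}_2^2,\,0\}\bigr|\le3juA_{ii}.
\]
\end{lemma}
\begin{proof}
The first two claims follow because rounding is monotone. If $f_i^2>2d_i$, both the exact and the computed update give zero. Otherwise the two roundings cause an error of at most $3ud_i$. The map $d_i\mapsto\max\{d_i-f_i^2,0\}$ is $1$-Lipschitz, so these errors add.
\end{proof}

\subsection{The accuracy that can be guaranteed}
We first bound the rounding errors for a fixed pivot sequence. We then show that the exact and the computed run are likely to use the same sequence.

\begin{lemma}\label{lem:rounding}
Let $A$ be SPSD with $\norm A_2=1$, and let $\omega\le1/10$. Suppose that the algorithm uses distinct pivots whose core satisfies $\lambda_{\min}(W)\ge2\omega$. Then it does not break down, and $\norm{FF^T-A_N}_2\le9\omega\chi^2$.
\end{lemma}
\begin{proof}
Let $s_1,s_2,\dots$ be the pivots. Define a lower triangular matrix $G$ by $G_{jl}=F(s_j,l)$ for $l<j$, with $G_{jj}$ equal to the value of $\lambda$ at step $j$. Then $G$ is an ordinary computed Cholesky factor of $W$. Row $i$ of $F$ is the transpose of the computed solution $f^{(i)}$ of $Gf=C(i,:)^T$ by forward substitution.

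Put $\bar u=(n+1)u/(1-(n+1)u)\le1.53nu$. We use three standard results \cite[Theorems 10.7, 10.3 and 8.5]{Hig02}. The factorization succeeds if the smallest eigenvalue of $W$, scaled to have unit diagonal, exceeds $n\bar u/(1-\bar u)$. This holds here, since $W_{ii}\le1$. The other two results state that
\[
GG^T=W+E,\quad|E|\le\bar u|G||G|^T,\qquad(G+E_i)f^{(i)}=C(i,:)^T,\quad|E_i|\le\bar u|G|.
\]
Taking traces gives $\norm G_F^2\le n/(1-\bar u)\le1.02n$. Hence $\norm E_2\le\omega$ and $\norm{E_i}_2\le\omega/(3\sqrt n)$. In particular $GG^T\succeq W/2\succeq\omega I$, so $\norm{G^{-1}E_i}_2\le1/4$ and
\[
\norm{G^{-1}C(i,:)^T}_2^2\le2(A_N)_{ii}\le2 .
\]
It follows that $\norm{f^{(i)}}_2\le2$. Therefore $FG^T=C+\Delta$ with $\norm\Delta_F\le\omega$.

Write $C+\Delta=X(W+E)+Y$, where $Y=\Delta-XE$ satisfies $\norm Y_2\le2\omega\chi$. Then
\[
FF^T-A_N=XEX^T+XY^T+YX^T+Y(W+E)^{-1}Y^T ,
\]
whose norm is at most $(1+2+2+4)\omega\chi^2$.
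\end{proof}

\begin{theorem}[Floating-point guarantee]\label{thm:guarantee}
Let $A\in\mathbb R^{n\times n}$ be SPSD, $1\le r\le n$ and $\delta\in(0,1/4)$. Suppose that
\[
\eta:=\bigl(50\,n^4r^3\delta^{-3}u\bigr)^{1/(1+\ln(r/\delta))}\le1 ,
\]
and run Algorithm~\ref{alg:rpc} with $\tol=2n\eta\norm A_2$. This run can be coupled with $r$ steps of exact RPCholesky so that, with probability at least $1-4\delta$, it does not break down and
\[
\norm{A-FF^T}\le\norm{R_r}+3n\eta\norm A_2
\]
in both the spectral norm and the trace norm.
\end{theorem}
\begin{proof}
Choose units so that $\norm A_2=1$, and put $\Gamma=nr\delta^{-2}\eta^{-\ln(r/\delta)}$. The definition of $\eta$ says that
\begin{equation}\label{eq:eta}
10\,\omega nr^2\Gamma=\delta\eta .
\end{equation}
In particular, $\omega\le1/10$.

Consider the exact run. At each step, the chance of drawing a pivot smaller than $\delta/(nr)$ times the trace of the residual is at most $\delta/r$. Combine this with Theorem~\ref{thm:upper} and the first identity in \eqref{eq:update}. With probability at least $1-3\delta$, every $j\le r$ with $\norm{R_{j-1}}_2\ge\eta$ satisfies
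\begin{equation}\label{eq:safe}
\chi_j^2\le\Gamma,\qquad\norm{W_j^{-1}}_2\le r\,\Gamma\,\frac{nr}{\delta\eta}=\frac1{10\omega}.
\end{equation}

Suppose that the two runs share their first $j$ pivots and that \eqref{eq:safe} holds at step $j$, or that $j=0$. Lemmas~\ref{lem:diag} and \ref{lem:rounding}, together with \eqref{eq:eta}, give
\begin{equation}\label{eq:close}
\norm{A-FF^T-R_j}_2\le\eta/n,\qquad\sum_i|d_i-(R_j)_{ii}|\le10n\omega\Gamma\le\delta\eta/r .
\end{equation}
If the computed run continues, then $\sum_id_i>2n\eta$. Hence $\tr R_j>n\eta$ and $\norm{R_j}_2>\eta$. The two distributions of the next pivot then differ in total variation by at most $(\delta\eta/r)/\tr R_j\le\delta/r$.

Draw the next pair of pivots from a maximal coupling of these distributions. By induction, except on an event of probability at most $4\delta$, the runs agree and \eqref{eq:close} holds until the computed run stops. If it stops at $j=r$, the result follows from \eqref{eq:close}. If it stops earlier, then $\tr R_j\le(2n+1)\eta$, and the error in either norm is at most $(2n+2)\eta\le3n\eta$.
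\end{proof}

Any high-probability bound for exact RPCholesky, such as those in \cite{Epp}, therefore holds in floating-point arithmetic with this additive term.

\subsection{Failure under rounding to nearest}
For the lower bound we must control the actual rounding errors. We attach two extra indices to a layered structure. They produce one rounding error of known sign and size, which dominates all later errors. Afterwards, the entries of each live row are computed without cancellation, so the run can be followed through a single scalar.

Fix $\alpha\in(0,1)$ and take $x$, $\beta$, $w$, $\gamma$ and $\tau$ as in Lemma~\ref{lem:parameters}, with $\rho=e^x$. Assume that $n$ is sufficiently large in terms of $\alpha$ and that
\begin{equation}\label{eq:range}
\exp(-n^\beta)\le u\le n^{-10}.
\end{equation}
All constants in $O(\cdot)$ below are absolute. Let $L$ be the least integer with
\[
\gamma^{-(L-1)}\le n^{-6}u^{1+\alpha/4}.
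\]
By \eqref{eq:range}, $L\le n^\beta$. Put $a_{[0]}=1$, and let $a_{[\ell+1]}$ be the largest floating-point number not exceeding $a_{[\ell]}/\rho$. Then $a_{[L]}\ge\rho^{-L}/2$. The minimality of $L$ and the inequality $(1+\alpha/4)/(1-8x)\le1+\alpha$ give
\begin{equation}\label{eq:aL}
a_{[L]}\ge c_0\,u^{(1+\alpha)/\ln n}
\end{equation}
for an absolute constant $c_0>0$.

Let $h$, $Q^2$ and $P^2$ be the least powers of four that are at least $n^2$, $n^5$ and $n^6$, respectively, with $P,Q>0$. Put $\psi=uQ^2$. Set $\mu_{[\ell]}=\mu_{[0]}\gamma^{-\ell}$, where $\mu_{[0]}$ is chosen so that $w\sum_\ell\mu_{[\ell]}=h+\psi$. Since $\mu_{[0]}\le5n^2$ and $\psi\ge n^5u$,
\begin{equation}\label{eq:muL}
\mu_{[L-1]}\le5n^{-9}u^{\alpha/4}\psi .
\end{equation}
For $i$ in layer $\ell$, let $a_i=a_{[\ell]}$ and let $b_i$ be the floating-point number nearest to $\sqrt{a_{[\ell]}\mu_{[\ell]}}$. Define $\mu_i=b_i^2/a_i$, so that $\mu_i=(1+O(u))\mu_{[\ell]}$. Our matrix is
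\begin{equation}\label{eq:fpmatrix}
A=\begin{bmatrix}P^2(1+2u)&PQ&0\\PQ&Q^2+h&-b^T\\0&-b&\diag(a)\end{bmatrix},
\end{equation}
bordered with zeros to order $n$. Its entries are floating-point numbers, because $Q^2/h\le4n^3\le1/(2u)$. Eliminating the first index and all the layer indices leaves the Schur complement
\[
h+\frac{2\psi}{1+2u}-\sum_i\mu_i=\frac{2\psi}{1+2u}-\psi+O(uh)>0 .
\]
Thus $A$ is SPSD, and $\norm A_2\le\tr A\le5n^6$.

\begin{lemma}\label{lem:dynamics}
Run Algorithm~\ref{alg:rpc} on \eqref{eq:fpmatrix}. Suppose that the first two pivots are $1$ and $2$, and that every later pivot $s$ has $d_s>n^3u\,a_s$ when it is drawn. Then there is no breakdown and no repeated pivot. After each step from the second onward, there is a number $H>0$ such that every live index $i$ in the layers satisfies
\begin{equation}\label{eq:rows}
\norm{F(i,:)}_2^2=(1+O(\omega))\frac{a_i\mu_i}H,\qquad
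d_i=a_i\bigl(\max\{1-\mu_i/H,0\}+O(\omega)\bigr).
\end{equation}
After the second step $H=h$, and each later pivot $s$ lowers $H$ by $(1+O(\omega))\mu_s$.
\end{lemma}
\begin{proof}
Since $1<\sqrt{1+2u}<1+u$, the first square root is rounded to $P$. Hence $F(2,1)=Q$, $d_1=0$ and $d_2=h$, while $F(i,1)=0$ in the layers. The exact Schur complement would have had the larger entry $h+2\psi/(1+2u)$ in position $(2,2)$. The second step gives $d_2=0$ and $F(i,2)=-b_i/\sqrt h$, with no rounding error.

We claim that after step $j$ there are $y_2,\dots,y_j>0$ such that every live index $i$ in the layers satisfies
\begin{equation}\label{eq:proportional}
F(i,l)=-b_iy_le^{\zeta_{il}},\qquad|\zeta_{il}|\le2lnu\qquad(2\le l\le j).
\end{equation}
(Here $2lnu$ is the product $2\cdot l\cdot n\cdot u$.) Put $H=(\sum_ly_l^2)^{-1}$. As $j\le n$, \eqref{eq:proportional} and Lemma~\ref{lem:diag} imply \eqref{eq:rows}. The claim holds for $j=2$ with $y_2=1/\sqrt h$.

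Let $s$ be the next pivot. It is live, as we check below. Put $\theta=\mu_s/H$. The hypothesis and \eqref{eq:rows} give $1-\theta\ge n^3u/2$. The computed pivot value is
\[
g_s=a_s(1-\theta+\varepsilon_1),\qquad\varepsilon_1=O(\omega),
\]
which is positive because $\omega=5n^2u$ and $n$ is large. For a live index $i\ne s$ in the layers, $A_{is}=0$. Thus $g_i$ is the computed value of $-\sum_lF(i,l)F(s,l)$, whose terms all have the same sign. Each term passes through at most $n+1$ roundings, including the division by $\lambda$. Therefore \eqref{eq:proportional} holds for the new column with
\[
y_{j+1}=\frac1\lambda\sum_{l=2}^j|F(s,l)|\,y_l=(1+O(\omega))\frac{b_s}{\lambda H}.
\]
The new value $H'$ consequently satisfies, for some $\varepsilon_2=O(\omega)$,
\[
\frac1{H'}=\frac1H\Bigl(1+\frac{\theta(1+\varepsilon_2)}{1-\theta+\varepsilon_1}\Bigr),\qquad\text{that is,}\qquad
H-H'=\mu_s\,\frac{1+\varepsilon_2}{1+\varepsilon_1+\theta\varepsilon_2}.
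\]
This is the asserted decrease.

Finally, $F(s,j+1)^2=(1+O(u))g_s$, so $\norm{F(s,:)}_2^2=(1+O(\omega))a_s$ after this step. By Lemma~\ref{lem:diag}, $d_s=O(\omega)a_s<n^3u\,a_s$ from then on. The hypothesis thus excludes a second selection of $s$, so every pivot is live when drawn.
\end{proof}

\noindent We can now prove the main result.

\begin{theorem}[Instability of RPCholesky]\label{thm:unstable}
For every $\alpha\in(0,1)$ there are $\beta>0$ and $n_0$ with the following property. If $n\ge n_0$ and $\exp(-n^\beta)\le u\le n^{-10}$, there is a nonzero SPSD matrix $A\in\mathbb R^{n\times n}$ with floating-point entries for which the following holds. Put
\[
\eta_*=n^{-7}\,u^{(1+\alpha)/\ln n}\,\norm A_2 .
\]
With probability at least $1-n^{-\beta}$, Algorithm~\ref{alg:rpc} with $r=n$ and $\tol=0$ reaches a step $j_*$ such that
\begin{enumerate}
\item[(i)] every iterate before step $j_*$ has $\sum_id_i\ge\eta_*$ and $\norm{A-FF^T}_2\ge\eta_*$;
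\item[(ii)] every iterate from step $j_*$ onward has $\norm{A-FF^T}_2\ge\norm A_2$.
\end{enumerate}
On this event, no stopping rule achieves an error below $\eta_*$, and every tolerance below $\eta_*$ gives a relative error of at least one.
\end{theorem}
\begin{proof}
Take the matrix \eqref{eq:fpmatrix}. The first two pivots are $1$ and $2$ with probability $1-O(1/n)$. After these steps, generate the pivots from clocks with $q_\ell=a_{[\ell]}$ and $p_\ell=(1-\beta)q_\ell$, using the computed $d_i$ as weights. This is allowed because $d_i\le a_i$.

By Lemma~\ref{lem:parameters}, the clocks are regular with probability at least $1-2n^{-2\beta}$. By \eqref{eq:aL}, $t_{L-1}=O(u^{-1/2}\ln n)$. The chance that some point in $[0,t_{L-1}]$ has a mark at most $n^3u$ is thus at most $n^4u\,t_{L-1}=O(n^{-1}\ln n)$. Exclude all these exceptional events, whose total probability is at most $n^{-\beta}$. Lemma~\ref{lem:dynamics} then applies up to time $t_{L-1}$.

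Let $U$ be the set of live indices in the layers. Summing the decreases of $H$ gives
\[
0<H=\mu(U)-\psi+O(\omega h).
\]
Since $\omega h=O(\psi/n)$, it follows that
\begin{equation}\label{eq:mass}
\mu(U)\ge\psi/2\quad\text{throughout }[0,t_{L-1}].
\end{equation}

Put $K=2/\beta$, and call a layer $\ell<L$ \emph{critical} if $H\le K\mu_{[\ell]}$ at time $t_\ell$. Suppose that $\ell$ is not critical. As $H$ is nonincreasing, \eqref{eq:rows} shows that the live indices in layer $\ell$ have $d_i\ge p_\ell$ throughout $[0,t_\ell]$. By (C1), the whole layer is selected by time $t_\ell$.

If $\ell<L-1$ is critical, then so is $\ell+1$. Otherwise, the $m$ indices in layer $\ell+1$ that are live at time $t_\ell$ by (C2) would all be selected by time $t_{\ell+1}$. This would lower $H$ by at least
\[
m\mu_{[\ell+1]}/2\ge n^\beta\mu_{[\ell]}/8>K\mu_{[\ell]},
\]
which is impossible because $H$ stays positive.

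It follows that layer $L-1$ is critical. Indeed, if it were not, no layer would be critical, and only layer $L$ would have live indices at time $t_{L-1}$. Then $\mu(U)\le2n\mu_{[L]}<\psi/2$ by \eqref{eq:muL}, contradicting \eqref{eq:mass}.

Let $j_*$ be the first step at which $H\le K\mu_{[L-1]}$. It occurs by time $t_{L-1}$. Before this step, (C2) provides a live index $i$ in layer $L$. By \eqref{eq:rows}, both $d_i$ and $A_{ii}-\norm{F(i,:)}_2^2$ are at least $a_{[L]}/2$. This is also true before the second step, when $F(i,:)=0$. Since $\norm A_2\le5n^6$, \eqref{eq:aL} gives $a_{[L]}/2\ge\eta_*$ for large $n$. This proves (i).

After step $j_*$, \eqref{eq:mass} provides a live index $z$ with $\mu_z\ge\psi/(2n)$. Using \eqref{eq:rows}, \eqref{eq:muL} and \eqref{eq:aL}, we obtain
\[
\norm{F(z,:)}_2^2\ge\frac{a_{[L]}\,\psi}{4nK\mu_{[L-1]}}\ge\frac{n^8a_{[L]}u^{-\alpha/4}}{20K}\ge\frac{c_0n^8}{20K}\ge\norm A_2+A_{zz}.
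\]
The third inequality uses $(1+\alpha)/\ln n\le\alpha/4$. Thus the $(z,z)$ entry of $A-FF^T$ is at most $-\norm A_2$. Later steps can only decrease this entry, which proves (ii).
\end{proof}

With $r=n$, exact RPCholesky has zero error. Theorem~\ref{thm:unstable} therefore rules out every rounding error bound of the form $\mathrm{poly}(n)\,u\norm A_2$, even one that is required to hold only with probability $1/2$. The order $n$ can be as small as a fixed power of $\ln(1/u)$. When $(\ln n)^2\ll\ln(1/u)\le n^{o(1)}$, the polynomial factors in Theorems~\ref{thm:guarantee} and \ref{thm:unstable} are negligible. For a fixed small failure probability, the worst-case attainable relative error is then
\[
u^{(1+o(1))/\ln n}.
\]

\section{A numerical example and implementation details}\label{sec:example}

\subsection{An example at the level of double precision}
We return to the matrix from Section~\ref{sec:intro}, which is layered with $L=5$, $w=10^4$, $\rho=8$ and $\gamma=200$. The figures below are proved bounds; no experiments are reported in this paper.

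Apply Lemma~\ref{lem:clocks} with $m=600$, $q_\ell=a_{[\ell]}$, $p_\ell=\frac34a_{[\ell]}$ and $\tau=15.6$. We may take $M=742\le10^4e^{-2.6}$. The failure probability is at most
\[
5\cdot10^4e^{-15.6}+5e^{-13}<0.01 .
\]
Here $\kappa=32\,768$ and $\epsilon_0=3.125\cdot10^{-16}$, which is less than $3u$ in double precision.

By Lemma~\ref{lem:bad}, with probability at least $0.99$ the columns selected by exact RPCholesky have $\chi>3\cdot10^5$. Locally maximum-volume columns would have $\chi\le\sqrt n<245$. Truncating the eigenvalues of the core at the level $10u$ recommended in \cite{BNP} gives an error above $3\cdot10^{-5}$. Shifting by $10u$ gives an error above $10^{-5}$.

\subsection{Implementation details}
The vector $d$ is not a reliable error estimate. In the proof of Theorem~\ref{thm:unstable}, the large error lies in a negative diagonal entry of $A-FF^T$, which the last line of Algorithm~\ref{alg:rpc} replaces by zero. Recording the unclipped values costs $O(n)$ operations per step and exposes this failure.

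By Lemma~\ref{lem:bad}, the difficulty cannot be removed by treating the core more carefully once the columns are fixed. A safeguard has to affect the selection. Examples are drawing the pivots from a shifted matrix, or exchanging pivots until the volume is locally maximal. Our lower bounds do not apply to such modifications.

Finally, these are worst-case results, and they do not contradict the good behavior observed on kernel matrices. Theorem~\ref{thm:unstable} is asymptotic, and its threshold $n_0$ is far too large to say anything about a run in double precision. The example above concerns exactly sampled pivots followed by truncation or shifting. It remains open to close the polynomial gap between Theorems~\ref{thm:guarantee} and \ref{thm:unstable}, and to find natural classes of kernels for which the growth factor is polynomially bounded.

\end{document}
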